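\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\def\ep{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{Spectral asymptotics for fractional Gaussian processes
via a Krein system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
We give a short self-contained proof of the two-term eigenvalue asymptotics,
due to Chigansky--Kleptsyna and Nazarov, for integro-differential equations
related to the fractional Brownian motion. The Riemann--Hilbert problem is
replaced by an ordinary differential equation for a phase function. One argument
covers all Hurst indices, all self-adjoint boundary conditions and all summable
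potentials.
\end{abstract}

\section{Introduction}

The law of the $L_2$-norm of a centered Gaussian process is determined by the
eigenvalues of its covariance operator. Their leading term governs the
{\it logarithmic} small ball asymptotics, while the {\it exact} one calls for two
terms and a good remainder, see \cite{Li} and the survey \cite{NaPe}.

If the covariance is the Green function of an ordinary differential operator, such
information comes from the classical spectral theory \cite{NaNi}. The fractional
Brownian motion (FBM) $W^H$ with $H\ne\frac12$ is not of this type. The leading term
for it was found by Bronski \cite{Bron}, and the second one by Chigansky and
Kleptsyna \cite{ChiKl}, who developed a method of Ukai \cite{Uk}. Further uses of
that method are described in \cite{ChiKlM}, \cite{ChiKl24}.

Nazarov \cite{Naz} showed that many fractional processes lead to the problem
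\begin{equation}\label{problem}
(\mathbb{K}_{\alpha}\psi)(x)=\lambda\big(-\psi''(x)+\mathfrak{p}(x)\psi(x)\big),
\quad x\in(0,1),
\end{equation}
where $\alpha=2-2H\in(0,2)$ and
\begin{equation*}
(\mathbb{K}_{\alpha}\psi)(x)=(1-\alpha/2)\,\frac d{dx}\int\limits_0^1
\sign(x-y)|x-y|^{1-\alpha}\psi(y)\,dy.
\end{equation*}
His main result \cite[Theorems 2.1, 2.4, 3.2]{Naz} states that for real
$\mathfrak p\in L_1(0,1)$ and any self-adjoint boundary conditions
\begin{equation}\label{final}
\aligned
\lambda_n=&\ \sin(\pi\alpha/2)\Gamma(3-\alpha)
\Big(\pi n-\frac{\pi(1-\alpha)}4-\frac{\varkappa\pi}{3-\alpha}\\
-&\ (-1)^n\arcsin\Big(\tau\sin\frac{\pi}{3-\alpha}\Big)+O(n^{-1})\Big)^{\alpha-3}.
\endaligned
\end{equation}
Here $\varkappa$ is the sum of orders of the boundary conditions, and the number
$\tau\in[-1,1]$, defined below, vanishes unless they are non-separated.

The proof in \cite{Naz} rests on a series of lemmas from \cite{ChiKl}. It passes to a
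Riemann--Hilbert problem, separately for $\alpha<1$ and $\alpha>1$, and then to a
system of integral and algebraic equations, which is solved asymptotically. One more
argument is needed to show that the numbering of the roots does not depend on
$\alpha$. The potential is handled by contour integration and the perturbation
theorem of \cite{Naz19}. We know of no other proof of (\ref{final}).
\medskip

In this paper we prove (\ref{final}) without any of these steps. After scaling, the
spectral parameter becomes the length $\nu$ of the interval, and the symbol becomes
$(\xi^2-1)w(\xi)$ with a fixed {\it positive} weight $w$. Differentiation in $\nu$
gives the Pr\"ufer type equation $\theta'=1+2A(\nu)\sin\theta$, and the $n$-th
Dirichlet eigenvalue is the root of $\theta(\nu)=\pi n$, so the numbering is
automatic. The main estimate, $A=O(\nu^{-1})$, $A'=O(\nu^{-2})$, follows from
Cauchy's inequalities. Other boundary conditions are read off from a $2\times2$
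matrix. Only textbook facts are used without proof.

Several ingredients are known. Division of the symbol by its real zeros is used by
Kwa\'snicki \cite{Kw11} on the half-line, where essentially the same weight appears
and the phase shift is found by the substitution $\xi\to1/\xi$. His eigenfunctions
underlie the quasimode analysis of the fractional Laplacian on an interval
\cite{Kw12}, \cite{Zh}. The same division is used for Toeplitz matrices in
\cite{BBGM} and, together with orthogonal polynomials, by Rambour \cite{Ra}; this is
the closest discrete relative of our reduction. Lemma \ref{L-Krein} and the limit
(\ref{Szego}) belong to Krein's theory of continuous analogs of orthogonal
polynomials \cite{Kr}, \cite{De}, which was applied to series expansions of the FBM
in \cite{DzZ}. Complex dilations go back to \cite{AC}, and the counting of
eigenvalues by the Dirichlet-to-Neumann map to \cite{Fr}. What seems to be new is the
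use of a Krein system for (\ref{problem}) and the proof of Lemma \ref{L-decay}; for
discrete estimates of this kind, obtained by other means, see \cite{BIK}.
\medskip

Section \ref{Sec2} treats the problem without lower order terms. In Section
\ref{Sec3} we add these terms and obtain (\ref{final}) in full (Theorem
\ref{T-main}). Section \ref{Sec4} returns to Gaussian processes, including those for
which the boundary conditions contain $\lambda$.

\section{Analysis of the problem (\ref{problem}) without lower order terms}
\label{Sec2}

We put
\begin{equation*}
r=3-\alpha\in(1,3),\qquad \rho=\frac{\pi(r-2)}4,\qquad
c_*=\sin(\pi\alpha/2)\Gamma(3-\alpha).
\end{equation*}
In convolutions and in the Fourier transform
$\widehat u(\xi)=\int u(x)\exp(-i\xi x)\,dx$, functions on an interval are extended
by zero. For a Hermitian form $a$ we write $a[u]=a(u,u)$, and $\ind a$ is the maximal
dimension of a subspace on which $a$ is negative definite. Constants $C$ depend only
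on the data of the problem, unless indicated otherwise.

\subsection{Variational setting}

The Fourier transform of the distribution $\sign(x)|x|^{1-\alpha}$ equals
$-2i\Gamma(2-\alpha)\sin(\pi\alpha/2)\sign(\xi)|\xi|^{\alpha-2}$. Hence
$\mathbb K_\alpha\psi=c_*|D|^{2-r}\psi$ on $(0,1)$, where $|D|^{2-r}$ has the symbol
$|\xi|^{2-r}$. We set
\begin{equation*}
k(\psi,\eta)=\frac1{2\pi}\int\limits_{\mathbb R}|\xi|^{2-r}\,
\widehat\psi(\xi)\overline{\widehat\eta(\xi)}\,d\xi .
\end{equation*}
Since $|\widehat\psi(\xi)|\le C\|\psi\|_{W_1^1}/(1+|\xi|)$, this form is compact on
$W^1_2(0,1)$, and $k[\psi]>0$ for $\psi\ne0$. For $\psi,\eta\in W_2^1(0,1)$ the
function $|D|^{2-r}\psi$ is summable on $(0,1)$, being the convolution of a locally
summable kernel with a compactly supported measure, and
\begin{equation}\label{k}
k(\psi,\eta)=\int\limits_0^1(|D|^{2-r}\psi)\,\overline\eta\,dx .
\end{equation}
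(Approximate $\eta$ by test functions bounded in $W^1_1$ and use dominated
convergence.)

Let $\vec\psi=(\psi(0),\psi(1))$ and $\partial\psi=(-\psi'(0),\psi'(1))$. Any
self-adjoint boundary conditions have the form
\begin{equation}\label{bc}
\vec\psi\in{\cal L},\qquad \partial\psi+\mathfrak Q\vec\psi\perp{\cal L},
\end{equation}
with a subspace ${\cal L}\subset\mathbb C^2$ and a Hermitian matrix $\mathfrak Q$.
The sum of their orders is $\varkappa=\dim{\cal L}$. If ${\cal L}$ is spanned by one
unit vector $(l_0,l_1)$, we put $\tau=-2\Re(l_0\overline{l_1})$; otherwise $\tau=0$.
The three classes considered in \cite{Naz} are:
\begin{itemize}
\item separated conditions: ${\cal L}$ is a coordinate subspace, $\tau=0$;
\item almost separated conditions: $\varkappa=2$, $\tau=0$;
\item non-separated conditions $\beta\psi'(0)+\gamma\psi'(1)+\delta\psi(0)=0$,
$\gamma\psi(0)+\beta\psi(1)=0$: here ${\cal L}$ is spanned by $(\beta,-\gamma)$, so
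$\varkappa=1$ and $\tau=\frac{2\beta\gamma}{\beta^2+\gamma^2}$.
\end{itemize}

By (\ref{k}), the problem (\ref{problem}), (\ref{bc}) is equivalent to
\begin{equation}\label{weak}
a(\psi,\eta)+b(\psi,\eta)=\mu\,k(\psi,\eta)\quad\mbox{for all }\eta\in{\cal H},
\qquad \mu=c_*/\lambda,
\end{equation}
in the space ${\cal H}=\{\psi\in W_2^1(0,1):\vec\psi\in{\cal L}\}$, where
\begin{equation*}
a[\psi]=\int\limits_0^1|\psi'|^2dx,\qquad
b[\psi]=\int\limits_0^1\mathfrak p|\psi|^2dx+(\mathfrak Q\vec\psi,\vec\psi).
\end{equation*}
Clearly $|b[\psi]|\le C\|\psi\|_\infty^2$, and the usual compactness argument gives
$\|\psi\|_\infty^2\le\ep a[\psi]+C(\ep)k[\psi]$. So $a+b+Ck$ with large $C$ is an
equivalent scalar product in ${\cal H}$. Therefore (\ref{weak}) has a basis of
eigenfunctions, with eigenvalues $\mu_1\le\mu_2\le\dots\to+\infty$, and
\begin{equation*}
N(\nu):=\#\{n:\mu_n<\nu^r\}=\ind(a+b-\nu^rk),\qquad\nu>0.
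\end{equation*}
We number the eigenvalues of (\ref{problem}) by $\lambda_n=c_*/\mu_n$, see Remark
\ref{R-number}.

In the rest of this section $b=0$, and $\nu_n=\mu_n^{1/r}\ge0$.

\subsection{Reduction to a Krein system}

The substitution $\psi(x)=u(\nu x)$ gives $k[\psi]=\nu^{1-r}k[u]$ and
\begin{equation*}
a[\psi]-\nu^rk[\psi]=\nu\,{\cal E}[u],\qquad
{\cal E}[u]:=\int\limits_0^\nu|u'|^2dx-k[u].
\end{equation*}
The equation itself becomes
\begin{equation}\label{scaled}
-u''-|D|^{2-r}u=0\quad\mbox{in }(0,\nu).
\end{equation}
We factorize its symbol:
\begin{equation}\label{w}
\xi^2-|\xi|^{2-r}=(\xi^2-1)\,w(\xi),\qquad
w(\xi)=\frac{1-|\xi|^{-r}}{1-\xi^{-2}}.
\end{equation}
The weight $w$ is even, and it is smooth and positive for $\xi\ne0$. Further,
$w\sim|\xi|^{2-r}$ at zero and $w-1=O(|\xi|^{-\min\{r,2\}})$ at infinity. Thus $1/w$
is locally summable, while $\log w$ and $w-1$ are summable. In particular,
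$w-1=\widehat m$ with a real even continuous function $m$. Consider the operator
\begin{equation*}
(W_\nu u)(x)=u(x)+(m*u)(x),\qquad x\in[0,\nu].
\end{equation*}
It is injective, since
\begin{equation*}
(W_\nu u,u)=\|u\|_w^2:=\frac1{2\pi}\int\limits_{\mathbb R}w\,|\widehat u|^2d\xi .
\end{equation*}
The convolution with $m$ is compact in $L_2(0,\nu)$ and in $C[0,\nu]$, and the
identity
\begin{equation}\label{diff}
(m*u)'(x)=(m*u')(x)+u(0)m(x)-u(\nu)m(\nu-x)
\end{equation}
shows that it is compact in $C^1[0,\nu]$ as well. So $W_\nu$ is invertible in all
three spaces. For $z\in\mathbb C$ we put $e_z(x)=\exp(izx)$, $x\in[0,\nu]$, and
\begin{equation*}
u_z=W_\nu^{-1}e_z\in C^1[0,\nu],\qquad g=W_\nu^{-1}m\in C[0,\nu].
\end{equation*}
By (\ref{w}), the equation (\ref{scaled}) says that $(W_\nu u)''+W_\nu u=0$. Hence
{\it its solutions are exactly the linear combinations of $u_1$ and
$u_{-1}=\overline{u_1}$}.

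We need their boundary values. Denote
\begin{gather*}
P(\nu,z)=u_z(0),\qquad Q(\nu,z)=u_z(\nu),\qquad S(\nu,z)=(u_z,e_z),\\
A(\nu)=g(\nu),\qquad B(\nu)=g(0).
\end{gather*}
After rescaling to $[0,1]$ the operator $W_\nu$ is norm continuous in $\nu\ge0$. So
these functions are continuous up to $\nu=0$, where $P=Q=1$ and $S=0$. The functions
$A$ and $B$ are real, and $P$ and $Q$ are entire in $z$. Since $W_\nu$ has a symmetric
kernel and commutes with the reflection $x\to\nu-x$,
\begin{equation}\label{PQ}
P=1-\int\limits_0^\nu mu_z\,dx=1-\int\limits_0^\nu ge_z\,dx,\qquad
Q(\nu,z)=\exp(i\nu z)P(\nu,-z).
\end{equation}
In particular, $Q=\exp(i\nu z)\overline P$ for real $z$.

\begin{Lemma}\label{L-Krein}
The following identities hold:
\begin{gather}
u_z'(0)=izP-BP+AQ,\qquad u_z'(\nu)=izQ-AP+BQ;\label{u'}\\
\partial_\nu P=-AQ,\qquad \partial_\nu Q=izQ-AP;\label{Krein}\\
\partial_\nu S=|P|^2\quad\mbox{for real }z.\label{S'}
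\end{gather}
\end{Lemma}

\begin{Proof}
We differentiate $W_\nu u_z=e_z$ in $x$ by (\ref{diff}) and apply $W_\nu^{-1}$. This
gives $u_z'(x)=izu_z(x)-Pg(x)+Qg(\nu-x)$, whence (\ref{u'}).

Let $\widetilde u=W_{\nu+\ep}^{-1}e_z$, $\ep>0$. On $[0,\nu]$ we have
\begin{equation*}
W_\nu(\widetilde u-u_z)(x)=-\int\limits_\nu^{\nu+\ep}m(x-y)\widetilde u(y)\,dy .
\end{equation*}
So $(\widetilde u-u_z)(x)/\ep\to-Qg(\nu-x)$ uniformly as $\ep\to0$. Taking $x=0$ we
get the first equation in (\ref{Krein}); right derivatives suffice here, because they
are continuous. The second equation follows from (\ref{PQ}). Finally, for real $z$
\begin{equation*}
\partial_\nu S=Q\exp(-i\nu z)-Q\int\limits_0^\nu g(\nu-x)\exp(-izx)\,dx
=Q\exp(-i\nu z)P=|P|^2,
\end{equation*}
as required.
\end{Proof}

\subsection{Decay of the coefficient}

\begin{Lemma}\label{L-decay}
For all $\nu>0$ we have $|A(\nu)|\le C\nu^{-1}$ and $|A'(\nu)|\le C\nu^{-2}$.
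\end{Lemma}

\begin{Proof}
Take $z=0$ and write $S(\nu)=(W_\nu^{-1}1,1)>0$, $\sigma(t)=\log S(e^t)$. Here $P=Q$,
so (\ref{Krein}) and (\ref{S'}) give $S'(\nu)=\exp(-2\int_0^\nu A)$. Hence
\begin{equation*}
-2\nu A(\nu)=\nu\,\frac{S''(\nu)}{S'(\nu)}
=\Big(\sigma'+\frac{\sigma''}{\sigma'}-1\Big)(\log\nu).
\end{equation*}
It suffices to show that $\sigma'$, $\sigma''$, $\sigma'''$ are bounded on
$\mathbb R$ and $\inf\sigma'>0$.

The function $h(s)=\log w(e^s)$ has the derivative
\begin{equation*}
h'(s)=1-\frac r2+\frac1s\Big(\frac{rs}2\coth\frac{rs}2-s\coth s\Big),
\end{equation*}
which is holomorphic and bounded in the strip $|\Im s|<1$. On the real line
$|(s\coth s)'|\le1$, and so $|h'|\le|r-2|$ there. Put
$w_t(\xi)=\exp h(\log|\xi|-t)$. In a fixed complex disc $|t|<\ep$ this function is
holomorphic in $t$, and for all $\xi\ne0$
\begin{equation*}
|w_t-w|\le\tfrac13\,w,\qquad \big|\partial_tw_t|_{t=0}\big|\le|r-2|\,w .
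\end{equation*}
Thus the operator in $L_2(0,\nu)$ defined like $W_\nu$, but with the symbol $w_t$,
equals $W_\nu^{1/2}(I+R(t))W_\nu^{1/2}$, where $R$ is holomorphic,
$\|R(t)\|\le\frac13$, $R(0)=0$ and $\|R'(0)\|\le|r-2|$.

For real $t$ we have $w_t(\xi)=w(e^{-t}\xi)$, so this operator is just $W_{e^t\nu}$
rescaled to $(0,\nu)$. Therefore
\begin{equation*}
\sigma(\log\nu+t)=\sigma(\log\nu)+t+\log F(t),\qquad
F(t)=\big((I+R(t))^{-1}\zeta,\zeta\big),
\end{equation*}
where $\zeta$ is the unit vector proportional to $W_\nu^{-1/2}1$. In the disc we have
$|F-1|\le\frac12$, so Cauchy's inequalities bound each derivative of $\log F$ at zero
uniformly in $\nu$. Moreover, $|\sigma'(\log\nu)-1|=|F'(0)|\le|r-2|<1$.
\end{Proof}

\subsection{Asymptotics of the boundary values}

We first compare $u_z$ with the solution on the whole line.

\begin{Lemma}\label{L-bulk}
For fixed real $z\ne0$ we have $w(z)u_z=e_z+v_z$ with $\|v_z\|_w\le C(z)$. Moreover,
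$S(\nu,z)/\nu\to1/w(z)$ as $\nu\to\infty$.
\end{Lemma}

\begin{Proof}
We multiply the equation $W_\nu v_z=w(z)e_z-W_\nu e_z$ by $v_z$ and use the Cauchy
inequality. Since $|\widehat e_z(\xi)|\le2/|\xi-z|$, we obtain
\begin{equation*}
\|v_z\|_w^2\le\frac2\pi\int\limits_{\mathbb R}
\frac{(w(z)-w(\xi))^2}{w(\xi)(\xi-z)^2}\,d\xi<\infty .
\end{equation*}
Next, $\widehat e_z$ is bounded near zero uniformly in $\nu$, and $1/w$ is bounded
away from zero. So $\|e_z\|_{1/w}^2=O(\nu)$, and
$|w(z)S-\nu|=|(v_z,e_z)|\le\|v_z\|_w\|e_z\|_{1/w}=O(\sqrt\nu)$.
\end{Proof}

Now let $\Im z\ge0$. By (\ref{Krein}),
$\partial_\nu(|P|^2-|Q|^2)=2\Im z\,|Q|^2\ge0$, so $|Q|\le|P|$. A nontrivial solution
of a linear system does not vanish, and hence $P\ne0$. The ratio $Z=Q/P$ satisfies
\begin{equation}\label{Riccati}
|Z|\le1,\qquad \partial_\nu Z=izZ-A(1-Z^2),\qquad
\log P=-\int\limits_0^\nu AZ\,d\nu' .
\end{equation}
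For $z=1$ we have $Z=\exp(i\theta)$ with $\theta(\nu):=\nu-2\Im\log P(\nu,1)$, and
(\ref{Riccati}) becomes
\begin{equation}\label{Prufer}
\theta'=1+2A\sin\theta,\qquad\theta(0)=0.
\end{equation}

\begin{Lemma}\label{L-limit}
As $\nu\to\infty$,
\begin{equation*}
\theta(\nu)=\nu+\rho+O(\nu^{-1}),\qquad B(\nu)=\cot(\pi/r)+O(\nu^{-1}).
\end{equation*}
\end{Lemma}

\begin{Proof}
By (\ref{Riccati}), $izAZ=\partial_\nu(AZ)-A'Z+A^2(1-Z^2)$. We integrate this and
apply Lemma \ref{L-decay}. It follows that $f(z)=\lim_{\nu\to\infty}\log P(\nu,z)$
exists for $z\ne0$, and
\begin{equation}\label{rate}
|\log P(\nu,z)-f(z)|\le\frac C{\nu|z|},\qquad\nu>0,\quad\Im z\ge0 .
\end{equation}
So $f$ is holomorphic for $\Im z>0$ and continuous up to $\mathbb R\setminus\{0\}$,
and $f(-\overline z)=\overline{f(z)}$. Since $A$ is bounded, $|\log P|\le C\nu$, and
the choice $\nu=|z|^{-1/2}$ gives $|f(z)|\le C|z|^{-1/2}$. On the real line,
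(\ref{S'}) and Lemma \ref{L-bulk} show that $2\Re f=-\log w$. The residue theorem for
$f(z)/(z^2+y^2)$ now yields
\begin{equation}\label{Szego}
f(iy)=-\frac y\pi\int\limits_0^\infty\frac{\log w(\xi)}{\xi^2+y^2}\,d\xi,\qquad y>0.
\end{equation}

Notice that $w(1/\xi)=\xi^{r-2}w(\xi)$. So the substitution $\xi\to1/\xi$ in
(\ref{Szego}) gives $f(i/y)-f(iy)=-\frac{r-2}2\log y$. By analytic continuation,
\begin{equation*}
f(-1/z)-f(z)=-\frac{r-2}2\,\log(z/i).
\end{equation*}
Letting $z\to1$ we get $-2\Im f(1)=\rho$, and the first claim follows from
(\ref{rate}).

By (\ref{PQ}), $-y\log P(\nu,iy)\to B(\nu)$ as $y\to\infty$. We multiply (\ref{rate})
at $z=iy$ by $y$ and let $y\to\infty$. In view of (\ref{Szego}),
\begin{equation*}
\Big|B(\nu)-\frac1\pi\int\limits_0^\infty\log w\,d\xi\Big|\le\frac C\nu .
\end{equation*}
Expanding the logarithm on $(0,1)$ and on $(1,\infty)$ we find
\begin{equation*}
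\int\limits_0^\infty\log|1-\xi^{-r}|\,d\xi
=r-\sum_{j=1}^\infty\frac{2r}{j^2r^2-1}=\pi\cot\frac\pi r .
\end{equation*}
This vanishes for $r=2$, so the denominator of $w$ contributes nothing.
\end{Proof}

\subsection{Counting the eigenvalues}\label{Sec25}

We use the notation $\vec u$, $\partial u$ also on $[0,\nu]$. The vectors
$\vec u_{\pm1}$ are nonzero multiples of $(1,\exp(\pm i\theta))$. Hence $\nu^r$ is an
eigenvalue of the Dirichlet problem if and only if $\theta(\nu)\in\pi\mathbb Z$, and
then it is simple. By (\ref{Prufer}), $\theta'=1$ at every such point. So $\theta>0$
for $\nu>0$, and $\theta$ crosses each level $\pi n$ exactly once. Thus {\it the
$n$-th Dirichlet eigenvalue is given by $\theta(\nu)=\pi n$}.

Now let $\theta(\nu)=\pi n-\phi$ with $\phi\in(0,\pi)$. Then (\ref{scaled}) has a
unique solution with any prescribed $\vec u$. For this solution
$\partial u=\Lambda\vec u$, where
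\begin{equation}\label{DtN}
\Lambda=\begin{pmatrix}B&-A\\-A&B\end{pmatrix}+\Lambda_0,\qquad
\Lambda_0=\frac1{\sin\theta}
\begin{pmatrix}\cos\theta&-1\\-1&\cos\theta\end{pmatrix}.
\end{equation}
Indeed, $\Lambda_0$ maps $(1,\exp(i\theta))$ to $(-i,i\exp(i\theta))$, so for $u_1$
this is (\ref{u'}), and for $u_{-1}$ it follows by conjugation. Integration by parts
and (\ref{k}) give ${\cal E}(u,v)=(\Lambda\vec u,\vec v)$ for any solution $u$ and
any $v\in W_2^1(0,\nu)$. So the rescaled space ${\cal H}$ is the
${\cal E}$-orthogonal sum of the functions vanishing at both ends and the solutions
with $\vec u\in{\cal L}$. This implies
\begin{equation}\label{N}
N(\nu)=n-1+\ind\Lambda|_{\cal L},
\end{equation}
where $\Lambda|_{\cal L}$ is the restriction of the quadratic form of $\Lambda$.

The first matrix in (\ref{DtN}) is almost scalar. We claim that for any
$\omega\in(0,\pi)$
\begin{equation}\label{count}
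n-1+\ind(I\cot\omega+\Lambda_0)|_{\cal L}=\#\{j\ge1:t_j(\omega)<\theta\},
\end{equation}
where
\begin{equation*}
t_j(\omega)=\pi j-\varkappa\omega-(-1)^j\arcsin(\tau\sin\omega).
\end{equation*}

{\bf 1}. For $\varkappa=0$ both sides equal $n-1$.
\medskip

{\bf 2}. For $\varkappa=1$ put $\delta=(-1)^n\arcsin(\tau\sin\omega)$. The value of
the form on the unit vector of ${\cal L}$ is
\begin{equation}\label{sign}
\cot\omega+\frac{\cos\theta+\tau}{\sin\theta}
=\frac{\sin(\phi-\omega)-\sin\delta}{\sin\omega\sin\phi}
=\frac{2\sin\frac{\phi-\omega-\delta}2\cos\frac{\phi-\omega+\delta}2}
{\sin\omega\sin\phi}.
\end{equation}
Since $|\delta|\le\min\{\omega,\pi-\omega\}$, we have $\omega\pm\delta\in[0,\pi]$, and
both half-angles lie in $(-\frac\pi2,\frac\pi2)$. So (\ref{sign}) is negative exactly
when $\phi<\omega+\delta$, that is, when $t_n(\omega)<\theta$. As
$t_j(\omega)\in[\pi(j-1),\pi j]$ for all $j$, we obtain (\ref{count}).
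\medskip

{\bf 3}. For $\varkappa=2$ the eigenvalues of the matrix are the expressions
(\ref{sign}) with $\pm1$ in place of $\tau$. The corresponding thresholds
$\omega+\delta$ are $0$ and $2\omega$ if $\omega\le\frac\pi2$, and $2\omega-\pi$ and
$\pi$ otherwise. In both cases the index is the number of true inequalities among
$\phi<2\omega$ and $\phi<2\omega-\pi$. These read $t_n(\omega)<\theta$ and
$t_{n+1}(\omega)<\theta$, and (\ref{count}) follows.
\medskip

By Lemmas \ref{L-decay} and \ref{L-limit}, for large $\nu$ the matrix $\Lambda$ lies
between the two matrices $I\cot(\frac\pi r\pm\frac C\nu)+\Lambda_0$. The index is
monotone, and the functions $t_j(\omega)$ are Lipschitz with constant $2$. So
(\ref{N}), (\ref{count}) and the asymptotics of $\theta$ give
\begin{equation*}
\#\Big\{j:t_j\Big(\frac\pi r\Big)<\nu+\rho-\frac C\nu\Big\}\le N(\nu)\le
\#\Big\{j:t_j\Big(\frac\pi r\Big)<\nu+\rho+\frac C\nu\Big\}
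\end{equation*}
for all large $\nu$ outside a discrete set. Since $t_j$ is nondecreasing in $j$, we
have proved the following statement.

\begin{Theorem}\label{T-model}
Let $\mathfrak p=0$ and $\mathfrak Q=0$. Then $\nu_n=t_n(\pi/r)-\rho+O(n^{-1})$ as
$n\to\infty$. Equivalently, the eigenvalues $\lambda_n=c_*\nu_n^{-r}$ satisfy
(\ref{final}).
\end{Theorem}

\section{The problem with lower order terms}\label{Sec3}

As in \cite{Naz}, \cite{Naz19}, the perturbation is controlled by a uniform bound for
the eigenfunctions. Here this bound comes from Lemma \ref{L-bulk}, and the
perturbation theorem is replaced by one application of the Cauchy inequality.

\begin{Lemma}\label{L-sup}
Let $u$ solve (\ref{scaled}), and let $\psi(x)=u(\nu x)$. If $\nu$ is large, then
$\|\psi\|_\infty^2\le C\nu^{r-2}k[\psi]$.
\end{Lemma}

\begin{Proof}
Up to a factor and conjugation, $u=u_1+cu_{-1}$ with $|c|\le1$. It suffices to show
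that $\|u_1\|_\infty\le C$ and $k[u]\ge\nu/C$.

We have $u_1=e_1-(m*e_1+m*v_1)/w(1)$. Since $(w-1)^2/w$ is summable,
$|m*v_1|\le C\|v_1\|_w\le C$. The function $\chi(x)=(w(1)-1)\exp(-|x|)$ satisfies
$\widehat\chi(1)=\widehat m(1)$, and therefore
\begin{equation*}
|m*e_1|\le\|\chi\|_{L_1(\mathbb R)}+\frac1\pi\int\limits_{\mathbb R}
\frac{|\widehat m(\xi)-\widehat\chi(\xi)|}{|\xi-1|}\,d\xi<\infty .
\end{equation*}
This proves the first bound. In $L_2(\frac12,2)$ the functions $\widehat e_{-1}$ and
$\widehat v_{\pm1}$ are bounded uniformly in $\nu$, while
$\|\widehat e_1\|^2=2\pi\nu+O(1)$. This proves the second one.
\end{Proof}

We keep the notation $\nu_j^r$ for the eigenvalues of (\ref{weak}) with $b=0$. Let
$N_0$ be their counting function, and let $\psi_j$ be $k$-orthonormal eigenfunctions.
By Theorem \ref{T-model} and Lemma \ref{L-sup},
\begin{equation}\label{input}
\nu_j=\pi j+O(1),\qquad\|\psi_j\|_\infty^2\le Cj^{r-2}.
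\end{equation}
Any $\psi\in{\cal H}$ is the sum of a series $\sum c_j\psi_j$ which converges in
${\cal H}$, and hence uniformly. In these terms
\begin{equation*}
a[\psi]-\nu^rk[\psi]=\sum_j(\nu_j^r-\nu^r)|c_j|^2 .
\end{equation*}

Let $\nu\ge2$ and $d(\nu):=\min_j|\nu_j-\nu|>0$. Then
\begin{equation*}
|\nu_j^r-\nu^r|\ge|\nu_j-\nu|\max\{\nu_j,\nu\}^{r-1}\ge C^{-1}j^{r-1}|\nu_j-\nu|,
\end{equation*}
and the Cauchy inequality gives
\begin{equation}\label{b}
|b[\psi]|\le C\|\psi\|_\infty^2\le
\Big(\sum_j\frac C{j\,|\nu_j-\nu|}\Big)\sum_j|\nu_j^r-\nu^r|\,|c_j|^2 .
\end{equation}
By (\ref{input}), any unit interval contains a bounded number of the points $\nu_j$,
and the sum in brackets does not exceed
\begin{equation*}
\frac C{\nu d(\nu)}+\sum_j\frac C{j(1+|\pi j-\nu|)}
\le\frac C{\nu d(\nu)}+\frac{C\log\nu}\nu .
\end{equation*}
This is less than $\frac12$ if $\nu\ge M$ and $d(\nu)\ge M/\nu$, with a suitable
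constant $M$. For such $\nu$, by (\ref{b}), the form $a+b-\nu^rk$ is negative definite
on the span of the $\psi_j$ with $\nu_j<\nu$ and positive on the closed span of the
others. Thus $N(\nu)=N_0(\nu)$.

Since the number of the $\nu_j$ in a unit interval is bounded, for large $n$ there are
such points $\nu^-<\nu_n<\nu^+$ with $\nu^+-\nu^-=O(n^{-1})$. Then
$N(\nu^-)<n\le N(\nu^+)$, so the perturbed eigenvalue satisfies
$\mu_n^{1/r}=\nu_n+O(n^{-1})$. Together with Theorem \ref{T-model} this gives the main
result.

\begin{Theorem}\label{T-main}
Let $\alpha\in(0,2)$, and let $\mathfrak p\in L_1(0,1)$ be real. Then the eigenvalues
of the problem (\ref{problem}) with arbitrary self-adjoint boundary conditions
(\ref{bc}) satisfy (\ref{final}) as $n\to\infty$.
\end{Theorem}

\begin{Remark}\label{R-number}
If the form $a+b$ is positive definite, our numbering is the usual decreasing order of
the $\lambda_n$. In general the finitely many $\mu_n\le0$ take the first places. A
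value $\mu_n=0$, as for the Neumann or periodic conditions with $b=0$, gives no finite
$\lambda_n$. Discarding it produces the shift of the index noted in
\cite[Remarks 2.2, 2.3, 2.5]{Naz}.
\end{Remark}

\section{Application to Gaussian processes}\label{Sec4}

{\bf 1. Boundary conditions independent of $\lambda$.} Let $\varphi\in L_2(0,1)$ be
real, and let $\psi(x)=\int_x^1\varphi(y)\,dy$. Then $\|\varphi\|^2=a[\psi]$, and the
variance of $\int_0^1\varphi W^Hdx=\int_0^1\psi\,dW^H$ equals $c_*k[\psi]$. So the FBM
corresponds to $\varkappa=1$, $\tau=0$, and we recover the result of \cite{ChiKl}:
\begin{equation*}
\lambda_n=\sin(\pi H)\Gamma(1+2H)
\Big(\pi n-\frac{\pi(2H-1)}4-\frac\pi{2H+1}+O(n^{-1})\Big)^{-1-2H}.
\end{equation*}
By the substitutions listed in \cite[Section 4]{Naz}, Theorem \ref{T-main} also covers
the centered FBM ($\varkappa=0$), the fractional Brownian bridge ($\varkappa=2$), the
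centered bridge ($\varkappa=1$, $\tau=-1$) and the fractional Ornstein--Uhlenbeck
process started at zero ($\varkappa=1$, $\tau=0$, constant $\mathfrak p$).
\medskip

{\bf 2. Boundary conditions containing $\lambda$.} These arise in \cite{Naz} for the
fractional Slepian process and for the Ornstein--Uhlenbeck process with a random
initial value. In both cases one gets (\ref{weak}) with $\varkappa=1$ and with
$k[\psi]$ replaced by $k[\psi]+\mathfrak m|\vec\psi|^2$, $\mathfrak m>0$ (for the
Slepian process, $\mu=2c_*/\lambda$).

Let first $b=0$. The new term subtracts $\mathfrak m\nu^{r-1}I$ from $\Lambda$ in
(\ref{N}). So we apply (\ref{count}) with $\cot\omega=B+\tau A-\mathfrak m\nu^{r-1}$.
Then $\omega=\pi-O(\nu^{1-r})$ and $t_j(\omega)=\pi(j-1)+O(\nu^{1-r})$, whence
\begin{equation*}
\mu_n^{1/r}=\pi(n-1)-\frac{\pi(2H-1)}4+O(n^{-\min\{1,2H\}}).
\end{equation*}
The eigenfunctions still solve (\ref{scaled}) after scaling, and the form $k$ has only
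increased. So (\ref{input}) holds, and Section \ref{Sec3} extends this formula to any
$b$. It agrees with examples 4 and 7 in \cite[Section 4]{Naz}.

The exact $L_2$-small ball asymptotics are derived from these formulae in
\cite[Section 5]{Naz}, and that derivation needs no change.

\end{document}
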